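\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{define}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Fb}{\overline{F}}

\title{Beating VCG with duplicates for $\alpha$-strongly regular distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who does not know the bidders' distributions can compensate by recruiting a duplicate of each bidder. Cole and Rao showed that in downward-closed environments with $\alpha$-strongly regular distributions, VCG with duplicates is a $(2+\alpha)/\alpha$-approximation to the optimal revenue without duplicates. For Monotone Hazard Rate (MHR) distributions this is the tight factor $3$ of Hartline and Roughgarden.

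We give a truthful mechanism for the same setting whose factor is smaller for every $\alpha$, and is $O\big(1/(\alpha\ln\frac1\alpha)\big)$ as $\alpha\to0$. It uses no information about the distributions other than $\alpha$. With $k$ copies of each bidder, its factor is the root $\rho>1$ of $\rho\ln\rho-\rho+1=2/(k\alpha)$. This tends to $1$ as $k$ grows, whereas the factor for VCG stays at least $1/\alpha$. Among mechanisms that score each bidder's copies separately and then maximize the total score, we show that the best possible factor is $(1+o(1))/(k\alpha\ln\frac1\alpha)$. We also obtain factor $2$ for MHR distributions and $O(\log n/\log\log n)$ for $n$ regular bidders.
\end{abstract}

\section{Introduction}

Myerson's optimal auction~\cite{M} depends on the distributions of the bidders' values. Bulow and Klemperer~\cite{BK} showed that for one item and i.i.d.\ regular bidders, a single extra bidder makes up for not knowing the distribution. Hartline and Roughgarden~\cite{HR} extended this comparison to non-identical bidders by duplicating each of them. They proved that the Vickrey--Clarke--Groves (VCG) mechanism with duplicates is a $2$-approximation for regular distributions in matroid environments, and a tight $3$-approximation for MHR distributions in downward-closed environments.

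The $\alpha$-strongly regular ($\alpha$-SR) distributions~\cite{CR1,SS} range from regular at $\alpha=0$ to MHR at $\alpha=1$. Cole and Rao~\cite[Theorem 1]{CRao} extended the factor $3$ to $(2+\alpha)/\alpha$ for this class. To our knowledge, these are still the best factors known with duplicates in downward-closed environments. Feng and Jin~\cite{FJ} obtain the same factor $3$ for the larger class of quasi-MHR distributions. Other later work treats single-item and multi-unit auctions~\cite{FLR,BFL}, or additive bidders~\cite{BCFLW}.

In this paper we keep the environment, the duplicates and the benchmark of~\cite{CRao}, and improve the factor by changing the mechanism. Table~\ref{tbl} lists the results. There $k\ge2$ is the total number of copies of each bidder, and $\rho(x)>1$ is the solution of
\[\rho\ln\rho-\rho+1=x.\]
For example, with one duplicate and $\alpha=1/2$, $1/10$ and $1/100$, the earlier factors $5$, $21$ and $201$ drop to $3$, $8.2$ and $37.7$.

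\begin{table}[tb]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lccl}\hline
Mechanism & MHR & $\alpha$-SR & \\ \hline\hline
VCG, $k=2$ & $3$ & $\frac{2+\alpha}{\alpha}$ & \cite{HR,CRao}\\ \hline
Ladder, $k=2$ & $e$ & $\rho(\frac1\alpha)\le\frac{2}{\alpha\ln(1+1/\alpha)}$ & Thm.~\ref{thm:ladder}\\
Ladder, any $k$ & $\rho(\frac2k)$ & $\rho(\frac{2}{k\alpha})$ & Thm.~\ref{thm:ladder}\\
VCG with resale, $k=2$ & $2$ & $\frac{1+\alpha}{\alpha}$ & Thm.~\ref{thm:resale}\\
Capped ladder, $\alpha=0$ & & $(1+O(\frac1n))\,\rho(\frac{12\ln n}{k})$ & Thm.~\ref{thm:regular}\\
Best local mechanism, $\alpha\to0$ & & $\frac{1+o(1)}{k\alpha\ln(1/\alpha)}$, tight & Thms.~\ref{thm:markup}, \ref{thm:lower}\\ \hline\hline
\end{tabular}
\caption{Approximation factors against the optimal revenue without duplicates.}
\label{tbl}
\end{table}

VCG loses revenue because it may prefer a set of bidders whose welfare is large only on account of heavy tails, which it cannot charge for. Our main mechanism first rounds bids down to a sparse random set of prices, the \emph{ladder}. The analysis has two parts. First, because the ladder is sparse, a winner seldom bids past the rung above its price, so the rounded welfare is close to the revenue. Second, regularity forces probability mass at every scale below a price that Myerson's auction would use. Summing over these scales shows that enough welfare survives the rounding, and yields the logarithmic gain.

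Several ingredients come from earlier work. Random rounding of prices appears in~\cite{GH}, and the rungs below a bid resemble the self-resampling procedure of~\cite{BKS}. Random markups come from~\cite{FILS}, triangular distributions from~\cite{AHNPY}, and the use of correlation inequalities to compare revenue with welfare from~\cite{KY}. Our hard instances set two groups of bidders against each other, as the examples in~\cite{HR} do.

The natural remaining question is whether a factor independent of both $\alpha$ and $n$ is possible with one duplicate. We were unable to settle this. Theorem~\ref{thm:lower} rules it out for \emph{local} mechanisms, a class containing VCG and all the mechanisms in Table~\ref{tbl}, but it does not apply to arbitrary mechanisms.

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:algs} proves Theorems~\ref{thm:ladder}--\ref{thm:regular}, and Section~\ref{sec:local} proves the matching bounds for local mechanisms.

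\section{Preliminaries}\label{sec:prelims}

Each distribution $F$ is supported on an interval in $[0,\infty)$ and has a density $f$ that is positive in its interior. We write $\Fb=1-F$, and $\phi(t)=t-\Fb(t)/f(t)$ for the virtual valuation. We also write $x^+=\max\{x,0\}$, $x^-=(-x)^+$ and $\E[X;A]=\E[X\mathbf 1_A]$.

\begin{define}[\cite{CR1}]
For $0\le\alpha\le1$, $F$ is $\alpha$-SR if $\phi(t)-\alpha t$ is non-decreasing on its support.
\end{define}

Let $v(q)$ be the value with $\Fb(v(q))=q$, and let $R(q)=q\,v(q)$ be the revenue curve. If $\alpha>0$, then $F$ has finite mean and $R(q)\to0$ as $q\to0$. For $\alpha=0$ we make the latter a standing assumption. Since $R'(q)=\phi(v(q))$, the curve is concave, and as $R(1)\ge0$,
\begin{equation}\label{concave}
R(u)\ge\frac{1-u}{1-q}\,R(q)\qquad\text{for }q\le u\le1,\ q<1.
\end{equation}

An environment consists of $n$ \emph{slots}, a distribution $F_i$ for each slot, and a downward-closed family of feasible sets of slots. We may assume that all singletons are feasible. With one bidder per slot, $\OPT$ denotes the optimal expected revenue. Our mechanisms have $k$ bidders in slot $i$, all with distribution $F_i$, and may serve at most one of them. All values are independent. The setting of~\cite{HR,CRao} is $k=2$. We write $M_i$ and $m_i$ for the highest and second highest values in slot $i$, and drop the index when the slot is fixed.

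We use two facts from~\cite{M}. First, the expected revenue of a truthful, individually rational mechanism is at most the expected total virtual value of its winners. Equality holds for each bidder who faces a threshold price no lower than the bottom of its support. In particular, $\E\phi(v)\ge0$ and $\E\phi(M)=\E m$. Second, the optimal auction serves bidder $i$ exactly when its quantile $u_i$ is at most a threshold $Q_i=Q_i(u_{-i})$, and
\begin{equation}\label{opt}
\OPT=\sum_i\E R_i(Q_i).
\end{equation}

We also use Harris's inequality~\cite{H}: if $X$ is an integrable non-decreasing function of independent random variables, and $A$ is an increasing event in them, then $\E[X;A]\ge\E X\cdot\Pr[A]$.

\section{Approximation Algorithms with Duplicates}\label{sec:algs}

\subsection{Revenue of the Ladder Mechanism}

The ladder mechanism has a parameter $0<\lambda\le1/2$. Let $\beta=\lambda/(1-\lambda)$.
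\begin{enumerate}
\item For each slot $i$, draw an independent Poisson process on $(0,\infty)$ with intensity $\beta\,dt/t$. Call its points \emph{rungs}, and let $\lfloor x\rfloor_i$ be the largest rung that is at most $x$.
\item Give slot $i$ the weight $w_i=\max\{m_i,\lfloor M_i\rfloor_i\}$. Select a feasible set of maximum total weight, breaking ties by a fixed order.
\item In each selected slot $i$, serve the highest bidder at price $p_i$. This is the smallest number, among $m_i$ and the rungs above $m_i$, that would get slot $i$ selected if it were the slot's weight.
\end{enumerate}

Raising the weight of a selected slot keeps it selected. Thus slot $i$ is selected exactly when $M_i\ge p_i$, and $p_i$ does not depend on $M_i$. Every bidder therefore faces a threshold price, and the mechanism is dominant-strategy truthful and individually rational for each draw of the rungs.

\begin{thm}\label{thm:ladder}
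Let $0<\alpha\le1$, $k\ge2$ and $\rho=\rho\big(\frac{2}{k\alpha}\big)$. In any downward-closed environment with $\alpha$-SR distributions, the ladder mechanism with $\lambda=\frac1{k(\rho-1)}$ has expected revenue at least $\OPT/\rho$.
\end{thm}

Let $\Rev$ be the expected revenue and $W$ the expected weight of the selected set. Put
\[\kappa=k\lambda,\qquad c=\kappa\ln(1+1/\kappa).\]

\begin{proof}
Since $2/(k\alpha)=\rho\ln\rho-\rho+1\le(\rho-1)^2/2$, we have $\lambda\le1/(2\sqrt k)\le1/2$. As $1/\kappa=\rho-1$, Lemmas~\ref{rev} and~\ref{weight} below give
\[\frac{\OPT}{\Rev}\le\frac{1+2\lambda/\alpha}{c}=\frac{\rho-1+2/(k\alpha)}{\ln\rho}=\rho.\qedhere\]
\end{proof}

To compare this with~\cite{CRao}, let $h(z)=z\ln z-z+1$. By convexity $h(z)/(z-1)$ increases, and $h(3)>1$. Hence $h(1+2/\alpha)>1/\alpha$, that is, $\rho(1/\alpha)<(2+\alpha)/\alpha$ for every $\alpha$. Also, $\rho(x)\le2x/\ln(1+x)$, because $\rho\ln(1+x)\le\rho\ln\rho+1+x-\rho=2x$. Finally, $h(1+\epsilon)\ge\epsilon^2/3$ for $0<\epsilon\le1$, so $k\ge6/(\alpha\epsilon^2)$ copies give a $(1+\epsilon)$-approximation.

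\begin{lem}\label{rev}
For $\alpha$-SR distributions with $\alpha>0$, $W\le(1+2\lambda/\alpha)\Rev$.
\end{lem}

\begin{lem}\label{weight}
For regular distributions, $W\ge c\cdot\OPT$.
\end{lem}

These follow from three statements about a single slot. The first extends Lemma 1 of~\cite{CRao} from the events $\{M\ge t\}$ to all increasing events.

\begin{lem}\label{harris}
Let $F$ be $\alpha$-SR with $\alpha>0$, and let $A$ be an increasing event in the $k$ values of a slot. Then
\[\E[M;A]\le\frac{2+\alpha}{\alpha}\,\E[\phi(M);A].\]
\end{lem}
\begin{proof}
First let $k=2$, and let $v$ be one of the two values. As $\phi(t)-\alpha t$ is non-decreasing,
\[\E m-\alpha\E M=\E[\phi(M)-\alpha M]\ge\E[\phi(v)-\alpha v]\ge-\alpha\E v.\]
Substituting $\E M=2\E v-\E m$ gives
\begin{equation}\label{min}
(1+\alpha)\,\E m\ge\alpha\,\E v,
\end{equation}
and so $\alpha\E M\le(2+\alpha)\E m$. Thus the non-decreasing function $g(t)=(2+\alpha)\phi(t)-\alpha t$ satisfies $\E g(M)\ge0$. This persists for larger $k$, since $M$ only increases. By Harris's inequality, $\E[g(M);A]\ge0$.
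\end{proof}

The second bounds the amount by which the weight exceeds the price.

\begin{lem}\label{overshoot}
Fix all the values, and the rungs of all slots but one. Taking expectations over the rungs of that slot,
\[\E[w-p;\,M\ge p]\le\lambda\,\E(M-p)^+.\]
\end{lem}
\begin{proof}
The price $p$ is either $m$ or the first rung beyond a fixed threshold. So conditioned on $p$, the rungs above $p$ are still a Poisson process. For $p<t\le M$, we have $w\ge t$ exactly when $[t,M]$ contains a rung, which has probability $1-(t/M)^\beta$. This function of $t$ is decreasing, and its average over $[0,M]$ is $\beta/(1+\beta)=\lambda$. Its integral over $[p,M]$ is therefore at most $\lambda(M-p)$.
\end{proof}

For the third, define the \emph{weight curve} of a slot by
\[Y(q)=\int_0^\infty\min\{q,\Pr[w\ge s]\}\,ds.\]
If we write $w$ as a non-increasing function of a uniform variable $u\in[0,1]$, then
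\[Y(q)=\E[w;u\le q]=\inf_{\theta\ge0}\{\theta q+\E(w-\theta)^+\}.\]

\begin{lem}\label{curve}
Let $F$ be regular, $0<q\le1$ and $t=v(q)$. Let $w^t\le w$ be the weight obtained after lowering every value above $t$ to $t$. Then
\[Y(q)\ge\int_0^t\min\{q,\Pr[w^t\ge s]\}\,ds\ge c\,R(q).\]
\end{lem}
\begin{proof}
If $q=1$ then $w^t=t$, and the claim holds as $c\le1$. So let $q<1$. The law of the rungs is scale invariant, so we may take $t=1$. For $0<z\le1$, let
\[\pi(z)=\frac{q}{q+z(1-q)}.\]
Applying~\eqref{concave} with $u=\pi(z)$ gives $v(u)\ge z$, that is,
\begin{equation}\label{triangle}
\Fb(zt)\ge\pi(z).
\end{equation}
The weight is monotone in the values, so we may replace them by independent values in $[0,1]$ with $\Pr[v\ge z]=\pi(z)$.

Let $y_0=\kappa/(1+\kappa)$, fix $y\in[y_0,1)$, and write $\pi=\pi(y)$ and $b=\kappa(1-y)$. Note that $b\le y_0\le y$. Also $b\le(k-1)/2$, since $y_0<1$ always, and $y_0\le1/2$ when $k=2$. We claim that
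\begin{equation}\label{tail}
\Pr[w^t\ge y]\ge bq/y.
\end{equation}

Let $Z$ be the first rung above $y$. It has density $\beta y^\beta z^{-\beta-1}$ on $[y,\infty)$. Since $z\pi(z)$ is increasing, each value $v$ satisfies
\[\Pr[v\ge Z]\ge\int_y^1\frac{\pi y}{z}\,\beta y^\beta z^{-\beta-1}\,dz=\lambda\pi(1-y^{1+\beta})\ge\lambda\pi(1-y).\]
The weight is at least $y$ if two or more values are at least $y$; let $P$ be the probability of this. It is also at least $y$ if exactly one value is at least $y$ and that value reaches $Z$. Hence
\[\Pr[w^t\ge y]\ge P+b\pi(1-\pi)^{k-1}.\]

\noindent\textbf{Case 1:} $P\ge q$. Then~\eqref{tail} holds because $b\le y$.

\smallskip
\noindent\textbf{Case 2:} $P<q$. As $1-P=(1-\pi)^k+k\pi(1-\pi)^{k-1}$,
\[\frac qy=\frac{(1-q)\pi}{1-\pi}\le\frac{(1-P)\pi}{1-\pi}=\pi(1-\pi)^{k-1}+k\pi^2(1-\pi)^{k-2}.\]
Moreover $bk\pi^2(1-\pi)^{k-2}\le\binom k2\pi^2(1-\pi)^{k-2}\le P$, and~\eqref{tail} follows.

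\smallskip
At $y=y_0$ the bound in~\eqref{tail} equals $q$, so $\Pr[w^t\ge y]\ge q$ for all $y\le y_0$. The integral in the lemma is thus at least
\[qy_0+q\kappa\int_{y_0}^1\frac{1-y}{y}\,dy=q\kappa\ln\frac1{y_0}=c\,R(q).\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rev}]
Fix a slot, all the rungs, and the values in the other slots. The event $A=\{M\ge p\}$ that the slot is selected is increasing in its values, and $\E[p;A]=\E[\phi(M);A]$. By Lemma~\ref{harris}, $\E(M-p)^+\le(2/\alpha)\E[p;A]$. Averaging over everything and applying Lemma~\ref{overshoot} gives $\E[w;A]\le(1+2\lambda/\alpha)\E[p;A]$. Now sum over the slots.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{weight}]
Write the weights $w_i$ as non-increasing functions of independent uniform variables $u_i$. Consider the feasible set that Myerson's auction serves when the quantiles are the $u_i$. Its expected weight is $\sum_i\E Y_i(Q_i)$, which is at least $c\cdot\OPT$ by Lemma~\ref{curve} and~\eqref{opt}. The selected set weighs at least as much.
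\end{proof}

\subsection{Revenue of VCG with Resale}

For large $\alpha$, a deterministic mechanism that does not use $\alpha$ does better. Let $k=2$, and call the two bidders in a slot the original and the duplicate. \emph{VCG with resale} selects the feasible set that maximizes the total bid of the originals. In each selected slot it serves the higher of the two bidders at price $\max\{T,m\}$, where $T$ is the original's VCG threshold. Each winner pays its threshold bid, so the mechanism is truthful.

\begin{thm}\label{thm:resale}
Let $0<\alpha\le1$. In any downward-closed environment with $\alpha$-SR distributions, the expected revenue of VCG with resale is at least $\frac{\alpha}{1+\alpha}$ times the optimal expected \emph{welfare} without duplicates, and hence at least $\frac{\alpha}{1+\alpha}\OPT$. At least half of this revenue is paid by the originals.
\end{thm}

The originals' payments are those of VCG with one sample as each bidder's lazy reserve. So that mechanism earns an $\frac{\alpha}{2(1+\alpha)}$ fraction of the optimal welfare. This extends the constant $1/4$ obtained for MHR distributions by Dhangwatnotai, Roughgarden and Yan~\cite{DRY}, which appears to be the one extension that~\cite{CRao} left open.

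\begin{proof}
Fix a slot and its threshold $T$, and let
\[q=\Fb(T),\qquad I=\int_T^\infty\Fb(t)\,dt,\qquad J=\int_T^\infty\Fb(t)^2\,dt.\]
The slot contributes $Tq+I$ to the welfare of the originals, and $Tq+\E(m-T)^+=Tq+J$ to the revenue. Adding the two inequalities of Lemma~\ref{two} below gives $(1+\alpha)(Tq+J)\ge\alpha(Tq+I)$. Now average over $T$ and sum over the slots. The duplicate pays only when both values are at least $T$, and on this event the two bidders are symmetric.
\end{proof}

\begin{lem}\label{two}
With this notation, $(1+\alpha)J\ge\alpha qI$ and $Tq\ge\alpha(1-q)I$.
\end{lem}
\begin{proof}
We may assume $q>0$. The law of $v-T$ conditioned on $v\ge T$ is $\alpha$-SR. Its mean is $I/q$, and the minimum of two draws from it has mean $J/q^2$. So the first inequality is~\eqref{min}.

The second is trivial if $q=1$. Otherwise $T$ is in the support, and by Harris's inequality,
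\[Tq-\alpha(Tq+I)=\E[\phi(v)-\alpha v;\,v\ge T]\ge-\alpha q\,\E v\ge-\alpha q(T+I).\qedhere\]
\end{proof}

\subsection{Regular Distributions}

When $\alpha=0$, the role of $1/\alpha$ can be taken by $O(\log n)$. Let $n\ge2$ and $\Lambda=n^6$. The \emph{capped} ladder mechanism uses $\widetilde M=\min\{M,\Lambda m\}$ in place of $M$ in Step 2. Accordingly, any price above $\Lambda m$ is replaced by $\infty$.

\begin{thm}\label{thm:regular}
Let $\rho=\rho\big(\frac{12\ln n}{k}\big)$. In any downward-closed environment with regular distributions, the capped ladder mechanism with $\lambda=\frac1{k(\rho-1)}$ has expected revenue at least $(1-O(1/n))\OPT/\rho$. For $k=2$ this is an $O(\log n/\log\log n)$-approximation.
\end{thm}
\begin{proof}
The parameters are those of Theorem~\ref{thm:ladder} with $1/\alpha=\ln\Lambda$. Lemmas~\ref{rev0} and~\ref{weight0} below take the place of Lemmas~\ref{rev} and~\ref{weight}. As $c\ge1/\rho=\Omega(1/\ln n)$, we have $c-2/n^2=(1-O(1/n))c$.
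\end{proof}

\begin{lem}\label{rev0}
For the capped mechanism, $W\le(1+2\lambda\ln\Lambda)\Rev$.
\end{lem}
\begin{proof}
Lemma~\ref{overshoot} holds with $\widetilde M$ in place of $M$. So it suffices to show that $\E(\widetilde M-p)^+$ is at most $2\ln\Lambda$ times the slot's revenue, with the rungs and the other slots fixed.

Let $y$ be the largest of $k-1$ of the slot's values, and let $p=p(y)\ge y$ be the price facing the remaining bidder. By symmetry the slot's revenue is $k\E[p\Fb(p)]$, and
\[\E(\widetilde M-p)^+\le k\,\E\int_p^{\Lambda p}\Fb(t)\,dt\le k\ln\Lambda\cdot\E\sup_{t\ge p}t\Fb(t),\]
where infinite prices contribute zero. Let $r$ be the monopoly price. If $p\ge r$, the supremum is $p\Fb(p)$. If $p<r$, it is $r\Fb(r)$, while $p\Fb(p)\ge r\Fb(r)F(y)/F(r)$ by~\eqref{concave}.

If $p(y)<r$ and $y<y'<r$, then $p(y')\le\max\{y',p(y)\}<r$. So $\{y:p(y)<r\}$ is empty or an interval with upper endpoint $r$. When it has positive probability,
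\[\E[F(y)\mid p<r]\ge\E[F(y)\mid y<r]\ge F(r)/2.\]
Thus $\E\sup_{t\ge p}t\Fb(t)\le2\E[p\Fb(p)]$.
\end{proof}

\begin{lem}\label{weight0}
For the capped mechanism, $W\ge(c-2/n^2)(1-1/n^2)(1-1/n)\OPT$.
\end{lem}
\begin{proof}
Assume $c>2/n^2$. Let $q\ge1/n^2$ and $t=v(q)$. The capped weight is at least $w^t$ unless $m<t/\Lambda$. By~\eqref{triangle}, this has probability at most $2F(t/\Lambda)\le2/(\Lambda q)$. So by Lemma~\ref{curve},
\[Y(q)\ge cR(q)-\frac{2t}{\Lambda q}\ge(c-2/n^2)R(q).\]

Define the $u_i$ as in the proof of Lemma~\ref{weight}, and call slot $i$ \emph{rare} if $u_i\le1/n^2$. Take Myerson's set if no slot is rare, the rare slot if there is exactly one, and the empty set otherwise. Let $B_i$ be the event that no slot other than $i$ is rare. On $B_i$, slot $i$ is taken exactly when $u_i\le\max\{Q_i,1/n^2\}$. By~\eqref{concave},
\[W\ge(c-2/n^2)(1-1/n^2)\sum_i\E[R_i(Q_i);B_i].\]
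For any fixed $u_j$, Myerson's auction is a truthful and feasible mechanism for the other bidders, so it earns at most $\OPT$ from them. Therefore
\[\sum_i\E[R_i(Q_i);B_i^c]\le\sum_j\E\Big[\sum_{i\ne j}R_i(Q_i);\ j\text{ is rare}\Big]\le\frac{\OPT}{n}.\qedhere\]
\end{proof}

\section{Local Mechanisms}\label{sec:local}

All the mechanisms above use the feasibility constraint only to find a set of maximum weight. We now determine how well such mechanisms can do as $\alpha\to0$, including the leading constant.

\begin{define}
A \emph{scoring rule} maps the $k$ bids of a slot and a random seed to a weight $w\ge0$, where $0<\E w<\infty$ under every $\alpha$-SR distribution. It may depend on $\alpha$ and $k$, but not on the environment or the distributions.

A truthful, individually rational mechanism is \emph{local} if it applies one scoring rule to all slots with independent seeds, selects a feasible set of maximum weight, and serves bidders only in selected slots.
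\end{define}

There is no restriction on how ties are broken, which selected bidders are served, or what they are charged.

\subsection{Revenue of the Ladder Mechanism with Markups}

The factor in Theorem~\ref{thm:ladder} is asymptotic to $2/(k\alpha\ln\frac1\alpha)$. Marking up the prices halves it. Fix $0<\delta<1$ and let $K=k/\delta^3$. Select slots as before. Then offer the highest bidder in each selected slot the price $p$ with probability $\delta$, and the price $Kp$ otherwise. This mechanism is truthful and local.

\begin{thm}\label{thm:markup}
Fix $k$ and $\delta$, and let $\lambda=\alpha\ln(1/\alpha)$. As $\alpha\to0$, the ladder mechanism with markups has approximation factor at most
\[\frac{1+o(1)}{(1-\delta)^2\,k\alpha\ln(1/\alpha)}\]
over all downward-closed environments with $\alpha$-SR distributions.
\end{thm}
\begin{proof}
For one slot let $r_1=\E[p;M\ge p]$ and $r_K=\E[Kp;M\ge Kp]$, so that its revenue is $\delta r_1+(1-\delta)r_K$. Note that $\E(M-p)^+\le Kr_1+\E(M-Kp)^+$. Summing Lemma~\ref{overshoot} and Lemma~\ref{markup} below over the slots gives
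\[W\le\Big(\frac{1+\lambda K}{\delta}+\frac{\lambda}{\alpha(1-\delta)^2}\Big)\Rev=\frac{(1+o(1))\ln(1/\alpha)}{(1-\delta)^2}\,\Rev.\]
By Lemma~\ref{weight}, $W\ge c\cdot\OPT$, and here $c=(1+o(1))k\alpha\ln^2(1/\alpha)$.
\end{proof}

\begin{lem}\label{markup}
$\alpha\,\E(M-Kp)^+\le r_K/(1-\delta)+\delta r_1$.
\end{lem}
\begin{proof}
Fix the rungs and the other slots, so that $p\ge m$ is a function of $m$. Given $m$, the law of $M$ is $F$ conditioned on exceeding $m$. Hence $\E[\phi(M);M\ge Kp]=r_K$, and as $F$ is $\alpha$-SR,
\[\alpha\,\E(M-Kp)^+\le\E[\phi(M)-\phi(Kp);\,M\ge Kp]\le r_K+\E[\phi(Kp)^-;\,M\ge Kp].\]
Let $t=v(\delta)$. We split the last term in two.

\smallskip
\noindent\textbf{Case 1:} $Kp\ge t$. By~\eqref{concave}, $\phi(t)=R'(\delta)\ge-\delta t/(1-\delta)$. So $\phi(Kp)^-\le\delta Kp/(1-\delta)$, and this case contributes at most $\delta r_K/(1-\delta)$.

\smallskip
\noindent\textbf{Case 2:} $Kp<t$. Here $m<t/K$ and $\phi(Kp)^-\le\phi(m)^-$. For $s$ in the support and at most the monopoly price, $\E[\phi(v)^-;v<s]=s\Fb(s)-R(1)\le s$, and the bound $s$ then holds for all $s\ge0$. As $m$ is one of $k$ values, this case contributes at most $kt/K=\delta^3t$.

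If this case can occur at all, then every weight of at least $t$ gets the slot selected. Then $r_1\ge t\Pr[m\ge t]\ge\delta^2t$, so the contribution is at most $\delta r_1$.
\end{proof}

\subsection{Lower Bounds}

\begin{thm}\label{thm:lower}
Consider approximation factors over all downward-closed environments with $\alpha$-SR distributions.
\begin{enumerate}
\item[(i)] For $0<\alpha<1$ and every $k$, VCG with $k$ copies has factor at least $1/\alpha$.
\item[(ii)] For fixed $k$, as $\alpha\to0$, every local mechanism has factor at least $\dfrac{1-o(1)}{k\alpha\ln(1/\alpha)}$.
\end{enumerate}
\end{thm}

Both parts use the following lemma, in which subscripts indicate the distribution of the slot's values.

\begin{lem}\label{sides}
Suppose that a local mechanism is a $C$-approximation. Then for all $\alpha$-SR distributions $F$ and $G$, all $0<q\le1$ and all $\theta\ge0$,
\[R_F(q)\cdot\E_G[w;\,w>\theta]\le C\cdot Y_F(q)\cdot\E_G[\phi(M)^+;\,w>\theta].\]
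\end{lem}
\begin{proof}
Let $a=\E_G[w;w>\theta]$, which we may assume is positive, and take any $\gamma>Y_F(q)/a$. We build an environment with two sides. The first has $N$ slots with distribution $F$, and capacity $\lceil qN\rceil$. The second has $N'=\lceil\gamma N\rceil$ slots with distribution $G$, and capacity $\lceil N'\Pr_G[w>\theta]\rceil$. A set is feasible if it lies in one side and respects that side's capacity. Let $N\to\infty$.

Posting the price $v_F(q)$ on the first side shows that $\OPT\ge(R_F(q)-o(1))N$.

By the law of large numbers, the maximum feasible weights on the two sides, divided by $N$, converge in probability to $Y_F(q)$ and to $\gamma a>Y_F(q)$. So the second side is selected with probability tending to $1$. If the selected set there contains a slot of weight at most $\theta$, then it also contains every slot of that side with weight above $\theta$, and these fill all but $o(N)$ of the capacity in expectation.

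Hence, apart from second-side slots of weight above $\theta$, the expected number of selected slots is $o(N)$. As $\phi(M)^+$ is integrable, they contribute $o(N)$ to the expected virtual value. The revenue is therefore at most $\gamma N\,\E_G[\phi(M)^+;w>\theta]+o(N)$. Comparing with $\OPT$ and letting $\gamma$ decrease to $Y_F(q)/a$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s=1/(1-\alpha)$, and let $P$ be the Pareto distribution with tail $t^{-s}$ on $[1,\infty)$. It has $\phi(t)=\alpha t$ and $\E\phi(v)=1$.

For (i), the weight is $w=M$. Apply Lemma~\ref{sides} with $G=P$, $\theta=0$, $q=1$, and $F$ uniform on $[1,1+\epsilon]$. This gives $1\le C(1+\epsilon)\alpha$ for every $\epsilon>0$.

For (ii), we may assume that $\alpha\le1/2$ and $1\le C\le1/\alpha$. By Lemma~\ref{sides} with $\theta=0$, the infimum of $Y_F(q)/R_F(q)$ over all $F$ and $q$ is positive. Rescale the weights so that it equals $1/C$. Then for every $\alpha$-SR distribution, and all $q$ and $\theta$,
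\begin{equation}\label{AB}
Y(q)\ge R(q)/C,\qquad\E[w;\,w>\theta]\le\E[\phi(M)^+;\,w>\theta].
\end{equation}

We draw two consequences from the second inequality. For the uniform distribution on $[0,\theta]$, it forces $\Pr[w>\theta]=0$. Taking all rational $\theta$ shows that $w\le M$ almost surely, for almost every vector of bids. For $P$ and $\theta=0$, it gives $\E_Pw\le\E_P\phi(M)\le k$.

Next we apply the first inequality to truncations of $P$. For $H>1$, let $P_H$ have the density of $P$ on $[1,H]$, and the constant density $sH^{-s-1}$ on $[H,(2-\alpha)H]$. Its virtual valuation is continuous, with slopes $\alpha$ and $2$, so it is $\alpha$-SR. Above $H$, its density is at most $2^{s+1}\le8$ times that of $P$.

Fix $0<\epsilon<1/2$ and let $q=H^{-s}$, so that $R_{P_H}(q)=qH$. Using $Y(q)\le\theta q+\E[w;w>\theta]$ with $\theta=\epsilon H/C$, together with~\eqref{AB} and $w\le M$,
\[(1-\epsilon)\,qH/C\le\E_{P_H}[w;\,M>\epsilon H/C].\]
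The event $m>H$ has probability at most $k^2q^2/2$, and $w\le2H$. So this event contributes at most $\epsilon qH/C$ to the right-hand side, provided that $q\le q_0:=\epsilon/(Ck^2)$. Outside this event at most one value exceeds $H$, and comparing densities gives
\[(1-2\epsilon)\,H^{1-s}/C\le\E_P[w;\,\epsilon H/C<M\le H]+8\,\E_P[w;\,H<M\le2H].\]

Integrate this against $dH/H$ over $H\ge q_0^{-1/s}$. For a given $M$, the two events on the right hold on sets of $H$ of measure at most $\ln(C/\epsilon)$ and $\ln2$, respectively. Thus
\[\frac{(1-2\epsilon)(1-\alpha)\,q_0^\alpha}{C\alpha}\le\Big(\ln\frac C\epsilon+6\Big)\E_Pw\le k\Big(\ln\frac1{\alpha\epsilon}+6\Big).\]
As $q_0\ge\alpha\epsilon/k^2$, we have $q_0^\alpha\to1$. So $C\ge(1-2\epsilon-o(1))/(k\alpha\ln\frac1\alpha)$, and $\epsilon$ was arbitrary.
\end{proof}

Locality is essential to this argument. Each side in Lemma~\ref{sides} is a matroid, so on those instances, choosing a side at random and running VCG with duplicates there is a $4$-approximation by~\cite{HR}.

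\end{document}
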